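\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Quadratic Kernel for\\
Minimum Leaf Out-branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given a digraph $D$ with $n$ vertices and a parameter $k$,
the problem MinLOB-PBGV asks for an out-branching of $D$ with at most
$n-k$ leaves. Gutin, Razgon and Kim proved that it has a kernel with
$O(k^2)$ vertices and can be solved in time
$O(2^{O(k\log k)}+n^6)$. We derive both statements from one short
lemma, whose proof uses only K\H{o}nig's theorem. The bounds improve
as well: the kernel has at most $2k^2+k$ vertices instead of
$8k^2+6k$, and the running time is $O(2^{O(k\log k)}+n^3)$.
\end{abstract}

\section{Introduction}\label{introsec}

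An {\em out-tree} is a rooted tree in which every arc is directed
from a parent to its child. Vertices with the same parent are {\em
siblings}. A vertex is {\em internal} if it has a child and is a {\em
leaf} otherwise. We write $\iota(T)$ for the number of internal
vertices of an out-tree $T$. An {\em out-branching} of a digraph $D$
is an out-tree in $D$ that contains every vertex, and the {\em
internal number} $\iota(D)$ is the maximum of $\iota(T)$ over all
out-branchings $T$ of $D$. Gutin, Razgon and Kim \cite{GRK} studied
the following problem, now also known as $k$-Internal Out-Branching.

\begin{quote}
\noindent{\bfseries Minimum Leaf Out-Branching Parameterized Below
Guaranteed Value (MinLOB-PBGV)}\\
\emph{Instance:} An $n$-vertex digraph $D$ that has an out-branching.\\
\emph{Parameter:} An integer $k\ge 1$.\\
\emph{Solution:} An out-branching $T$ with $\iota(T)\ge k$, that is,
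with at most $n-k$ leaves; or `NO' if there is none.
\end{quote}

Their main result is a kernel with at most $8k^2+6k$ vertices,
together with an algorithm of running time $O(2^{O(k\log k)}+n^6)$.
For undirected graphs, Prieto and Sloper \cite{PS} had found a
quadratic kernel, and Fomin et al.\ \cite{FGST} later found a linear
one. For digraphs, more elaborate methods now give running times that
are single-exponential in $k$ \cite{CFGKSY,GRWZ}, but these
algorithms do not give a polynomial kernel. Later papers that need
the kernel \cite{BKPS,DFLRS} rely on \cite{GRK}, and we know of no
other proof of it.

The proof in \cite{GRK} finds a small vertex cover and then applies a
crown reduction repeatedly. To justify the reduction, it removes the
crown from an out-branching and reassembles the pieces. This takes a
five-step procedure and three claims, largely because the root may
lie in the crown. The kernel is then solved by dynamic programming
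over a tree decomposition.

Our proof never disconnects the tree. One exchange of arcs deals with
the root. After that, the crown vertices can be split into copies
with one child each, and a matching simply renames the copies. This
is Lemma~\ref{main}, and in Section~\ref{kernelsec} it gives the
kernel in a single round of deletions. The tree it produces has
$O(k)$ vertices, so in Section~\ref{solsec} exhaustive search
replaces the dynamic programming. Section~\ref{ressec} recalls an
open problem.

The ingredients around this argument are known. The local search in
Lemma~\ref{cover} is that of \cite{GRK}. So is, up to details, the
auxiliary bipartite graph, which goes back to \cite{FHRST,PS}.
Bodlaender, Jansen and Kratsch \cite{BJK} delete all vertices missed
by a maximum matching in their kernels for path and cycle problems.
Their argument needs each such vertex to join only one pair of
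vertices in a solution, which is false for a branching vertex of a
tree. Obtaining a crown from K\H{o}nig's theorem is standard
\cite[Chapter~2]{book}, and pruning an out-branching to a small
out-tree that can be extended again appears in Cohen et al.\
\cite{CFGKSY}.

A {\em kernel} is an equivalent instance, computed in polynomial
time, whose parameter is at most $k$ and whose size is bounded in
terms of $k$. We use three textbook facts \cite{BG,book}. An
out-branching, if there is one, can be found in linear time. In a
bipartite graph, a maximum matching $M$ can be found by $|M|+1$
linear-time searches for an augmenting path. Finally, by K\H{o}nig's
theorem, such a graph has a vertex cover with $|M|$ vertices.

Digraphs have neither loops nor parallel arcs, and $N^-$ and $N^+$
denote in- and out-neighborhoods in $D$. A vertex set is {\em
independent} if no arc joins two of its members. We write $m$ for the
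number of arcs of $D$. If $n\le k$, the answer is `NO' and the
instance is its own kernel, so we assume $n>k$. In particular,
$m\ge n-1\ge k\ge 1$.

\section{Quadratic Kernel for MinLOB-PBGV}\label{kernelsec}

We first either solve the problem or find a small vertex cover $U$.

\begin{lemma}\label{cover}
In time $O(km)$ we can find either an out-branching with at least $k$
internal vertices or a partition $V(D)=U\cup W$ such that $W$ is
independent, every vertex of $W$ has an in-neighbor, $|U|\le 2k-2$
and $|N^-(W)|\le k-1$.
\end{lemma}

\begin{proof}
Take any out-branching. If an arc $uv$ of $D$ joins two leaves and
$v$ has a sibling, make $u$ the parent of $v$. This gives an
out-branching with one more internal vertex. After at most $k$ such
steps, each taking time $O(m)$, either we are done, or there are at
most $k-1$ internal vertices and no step applies.

In the latter case, let $W$ be the set of leaves that have a sibling.
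Each vertex of $W$ has a parent, and all its in-neighbors are
internal. Hence $W$ is independent and $|N^-(W)|\le k-1$. Every other
vertex is internal or the only child of an internal vertex, so
$|U|\le 2k-2$.
\end{proof}

Fix such a partition, and call an out-tree in $D$ a {\em $U$-tree} if
it contains all of $U$. Any vertex missing from a $U$-tree has an
in-neighbor in $U$, so it can be attached as a leaf, and no internal
vertex is lost. We call this {\em extending} the $U$-tree.

Let $*$ be a new symbol, which will stand for `no parent' or `no
child'. A vertex $w\in W$ {\em serves} the pair $(x,y)$ if
\[
x\in N^-(w)\cup\{*\}\quad\mbox{and}\quad y\in N^+(w)\cup\{*\}.
\]
Let $B$ be the bipartite graph with partite sets $W$ and
$P=(N^-(W)\cup\{*\})\times(U\cup\{*\})$ in which each $w\in W$ is
adjacent to the pairs it serves.

\begin{quote}
\noindent{\bfseries KERNELIZATION}
\begin{enumerate}
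\item Apply Lemma~\ref{cover}. If it gives an out-branching, return it.
\item Otherwise, find a maximum matching $M$ in $B$.
\item Delete from $D$ the vertices of $W$ not covered by $M$, and
return the resulting digraph $D'$.
\end{enumerate}
\end{quote}

\begin{lemma}\label{main}
For every out-branching $T$ of $D$, there is a $U$-tree $T'$ in $D'$
with $\iota(T')\ge\iota(T)$ and at most $3|U|$ vertices.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, $B$ has a vertex cover $K$ that consists of
exactly one end of each edge of $M$. Put $C=W\setminus K$. Every
deleted vertex lies in $C$. A pair $p$ served by a vertex of $C$ must
lie in $K$, so $M$ matches it to a vertex $f(p)\in C\cap V(D')$. The
map $f$ is injective and $f(p)$ serves $p$.

We modify $T$ in four steps. Each step yields an out-tree and does
not decrease the number of internal vertices.

\smallskip\noindent{\em Re-root.} If the root $r$ lies in $C$ and has
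at least two children, take an in-neighbor $u$ of $r$ in $D$, and let
$rv$ be the first arc of the path from $r$ to $u$ in $T$. Replace
$rv$ by $ur$. Now $v\in U$ is the root: it reaches its own subtree,
which contains $u$, and through $r$ it reaches all other vertices.
Only $r$ loses a child, and it has another.

\smallskip\noindent{\em Prune.} While some leaf belonging to $W$ has
a sibling, delete that leaf.

\smallskip\noindent{\em Split.} A vertex $c\in C$ with children
$y_1,\ldots,y_t$, where $t\ge 2$, is now not the root, so it has a
parent $x$. Replace each such $c$ by new copies $c_1,\ldots,c_t$,
with arcs $xc_i$ and $c_iy_i$. Leaves belonging to $W$ still have no
siblings.

\smallskip\noindent{\em Rename.} Each vertex of the tree that lies in
$C$ or is a copy now has at most one parent $x$ and at most one child
$y$, and these lie in $U$. Label it $(x,y)$, writing $*$ for a
missing entry. Every label is served by a vertex of $C$. The labels
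are distinct: a vertex $y\in U$ has at most one parent, and two
vertices labelled $(x,*)$ would be sibling leaves in $W$.
Simultaneously rename each labelled vertex as $f(p)$, where $p$ is
its label, and call the result $T'$.

\smallskip
The new names are distinct vertices of $C\cap V(D')$, and the
unlabelled vertices lie in $V(D)\setminus C\subseteq V(D')$. Since
$f(p)$ serves $p$, every arc of $T'$ is an arc of $D'$. Thus $T'$ is
a $U$-tree in $D'$. Each of its vertices outside $U$ is the parent or
the only child of a vertex of $U$, so it has at most $3|U|$ vertices.
\end{proof}

\begin{theorem}\label{kernel}
KERNELIZATION runs in time $O(k^3m)$. It either finds an
out-branching of $D$ with at most $n-k$ leaves, or returns an induced
subdigraph $D'$ on at most $2k^2+k$ vertices that has an
out-branching and satisfies $\iota(D')=\iota(D)$. In particular,
MinLOB-PBGV has a kernel with at most $2k^2+k$ vertices.
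\end{theorem}

\begin{proof}
If Step~1 solves the problem, a directed path on $k+1$ vertices is a
kernel. Otherwise, apply Lemma~\ref{main} to an optimal out-branching
of $D$ and extend $T'$ to an out-branching of $D'$. This shows that
$\iota(D')\ge\iota(D)$. Conversely, every out-branching of $D'$ is a
$U$-tree and so extends to an out-branching of $D$. Hence
$\iota(D')=\iota(D)$. Moreover,
\[
|V(D')|=|U|+|M|\le |U|+|P|\le (2k-2)+k(2k-1)<2k^2+k.
\]
The graph $B$ has $O(n+k^2)$ vertices and at most
$\sum_{w\in W}k(|N^+(w)|+1)\le k(m+n)$ edges, so it can be built, and
searched, in time $O(km)$. As $|M|<2k^2$, the total time is
$O(k^3m)$.
\end{proof}

\section{Solving MinLOB-PBGV}\label{solsec}

The tree in Lemma~\ref{main} is small enough to be found by trying
all possibilities.

\begin{theorem}
MinLOB-PBGV can be solved in time $O(2^{O(k\log k)}+n^3)$.
\end{theorem}

\begin{proof}
Run KERNELIZATION. If it returns $D'$, test every set of at most $6k$
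arcs of $D'$ for being the arc set of a $U$-tree with at least $k$
internal vertices. If some set passes, extend that tree to an
out-branching of $D$ and return it. Otherwise return `NO', which is
correct by Lemma~\ref{main} because $3|U|<6k$.

Since $D'$ has $O(k^4)$ arcs, there are $2^{O(k\log k)}$ sets, and
each test takes time polynomial in $k$. All other work takes time
$O(k^3m)$. Finally, $k^3m\le k^3n^2\le k^9+n^3$, as one sees by
considering the cases $n\le k^3$ and $n>k^3$.
\end{proof}

\section{Further Research}\label{ressec}

Gutin, Razgon and Kim \cite{GRK} asked for a linear kernel. Bonamy et
al.\ \cite{BKPS} obtained one, for the version with a prescribed
root, on classes of bounded expansion. To our knowledge the question
is open for general digraphs. The quadratic term in
Theorem~\ref{kernel} comes only from the number of pairs in $P$,
although any one tree $T'$ uses just $O(k)$ of them.

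\end{document}
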